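\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\Hb}{\bar H}

\begin{document}

\title{Patterns of Markov Sequences and Their Entropy:\\ General Bounds and the Unicity Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The block entropy of the \emph{pattern} of a Markov sequence is determined for alphabets that grow with the sequence length. For every stationary chain on $k$ letters whose transition probabilities are within a constant factor of $1/k$, and every length $n\ge k$, it is given to within $O(\sqrt{nk})$ by a variational formula that involves inference about a single letter. No symmetry, low rank, convexity or randomness of the transition matrix is assumed. The same formula gives the key equivocation of the simple substitution cipher. With error $O(k)$, it also gives the conditional entropy of the alignment between an arbitrary bounded weighted graph and a relabeled sample of its edges. For spectrally quasi-random chains the formula is solved explicitly. Shannon's random cipher prediction of the equivocation curve is shown to be correct for randomly drawn chains, while for other quasi-random chains it misses the unicity distance by an arbitrarily large factor.

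\medskip
\noindent{\bf Index Terms}: patterns, entropy, Markov sources, equivocation, unicity distance, graph alignment.
\end{abstract}

\section{Introduction}

Patterns have been studied as a way to compress sequences over large or unknown alphabets \cite{aberg,osz}. The pattern $\Psi^n$ of a sequence $X^n$ replaces every letter by the rank of its first appearance. For example, the pattern of \emph{banana} is $123232$. It is the part of a text that can be described without a dictionary.

The pattern also describes what a substitution cipher reveals. Let the alphabet be $[k]=\{1,\ldots,k\}$, let the \emph{key} $\sigma$ be a uniform permutation of $[k]$ independent of $X^n$, and let $Y_i=\sigma^{-1}(X_i)$. Thus $\sigma_u$ is the letter behind the cipher symbol $u$. Given $X^n$, the sequence $Y^n$ is uniform among those with the same pattern, so $H(X^n|Y^n)=H(X^n|\Psi^n)$. If $K_0$ letters are absent from $X^n$, then $K_0!$ keys agree with $(X^n,Y^n)$. Hence, in nats,
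\begin{equation}\label{eq:identity}
 H(\Psi^n)=H(X^n)-H(\sigma|Y^n)+E\ln K_0! .
\end{equation}
The difficult term is the \emph{key equivocation} $H(\sigma|Y^n)$. It always satisfies
\begin{equation}\label{eq:simple}
 \bigl(\ln k!-[\,n\ln k-H(X^n)\,]\bigr)^+\le H(\sigma|Y^n)\le\ln k! .
\end{equation}
Shannon's random cipher model \cite{shannon} (see also \cite{hellman}) predicts that the lower bound is essentially exact. The length at which it vanishes is his estimate of the \emph{unicity distance}. That model ignores the structure of a substitution, and the prediction can fail (see \cite{lin} for a discussion in terms of patterns). Bounds for memoryless sources on a fixed alphabet appear in \cite{blom,dunham}.

Shamir \cite{shamir} bounded the block entropy of patterns of i.i.d.\ sources over large alphabets, by counting exchanges of letters with nearly equal probabilities. For sources with memory, Gemelos and Weissman \cite{gw} and Orlitsky et al.\ \cite{osvz} showed that a fixed discrete stationary source of finite entropy has the same entropy rate as its pattern. Dhulipala and Orlitsky \cite{do} studied the redundancy of Markov patterns. These works leave open the block entropy of a source with memory whose alphabet is large enough for the dictionary to matter.

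Memory changes the problem. A letter is now recognized by its neighbors, which are themselves unknown. The graph of observed transitions must therefore be aligned with the transition matrix. Sharp alignment thresholds are known for particular random models \cite{wxy,dingdu}. When there are only boundedly many kinds of letters and $n=O(k)$, the problem resembles the sparse stochastic block model. There, the cavity method predicts a formula in terms of belief propagation \cite{dkmz}, which was proved under a convexity condition in \cite{ckpz}. Dominguez and Mourrat \cite{dm} showed, for two communities and assuming that the limit exists, that the limit is attained at some fixed point of belief propagation. They also showed that the formula of the convex case fails in general. These results use a fixed label set and bounded degrees. Here, there are as many labels as vertices, the degrees are unbounded, and the matrix is arbitrary.

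This paper determines the equivocation, and hence the pattern entropy, in this setting. The method moves two systems along one path: the true $k$-letter system, and a single-letter system that follows a fixed point. The path is steered by the average of their two states, which makes their increments equal. It is found by an order-theoretic fixed point theorem. The argument builds on the interpolation method \cite{guerra}, its adaptive version \cite{bm}, the revealing of a few labels to remove correlations \cite{montanari,ckpz}, and the monotonicity of potentials under channel degradation \cite{kymp}.

Section~\ref{sec:prelim} sets up the notation, and Section~\ref{sec:main} summarizes the results. Section~\ref{sec:pairs} derives matching bounds for independent pairs of letters, and Section~\ref{sec:markov} transfers them to Markov sources. Section~\ref{sec:unicity} evaluates the formula for quasi-random sources.

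\section{Preliminaries}\label{sec:prelim}

Let $X^n$ be a stationary Markov chain on $[k]$ with marginal $p$ and
\begin{equation}\label{eq:bounded}
 1/C\le kP(b|a)\le C\qquad\text{for all }a,b .
\end{equation}
Then $kp(a)$ obeys the same bounds. Define
\[
 \alpha=n/k,\qquad w(a,b)=k^2p(a)P(b|a),\qquad \kappa=C^2,\qquad \varphi(x)=x\ln x-x+1 .
\]
The entries of $w$ lie in $[1/\kappa,\kappa]$ and have average $1$. Only these two properties are used outside Section~\ref{sec:markov}. Constants in $O(\cdot)$ depend only on $C$, so $k$ may be assumed large.

A \emph{belief} is a point of the simplex $\Delta$ of distributions on $[k]$. Letters are identified with point masses, and $w$ is extended bilinearly to $\Delta\times\Delta$. Let $\M$ be the set of probability measures on $\Delta$ whose mean is the uniform distribution. It is compact in the weak topology. The law of the posterior of a uniform letter, given any observation, belongs to $\M$. Let $\omega\in\M$ be this law when the letter is observed exactly. Define
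\[
 \Hb(\mu)=\int H(m)\,\mu(dm),\qquad
 \xi(\mu,\nu)=\iint\varphi(w(m,m'))\,\mu(dm)\nu(dm'),
\]
and $Q(\mu,\nu)=\xi(\mu,\nu)+\xi(\nu,\mu)$. Both $\xi$ and $Q$ are extended bilinearly to signed measures.

For a finite measure $h$ on $\Delta$, the \emph{star} $S(h)$ of a letter $a$ is a pair of independent Poisson processes $\Pi_1,\Pi_2$ on $\Delta$ with intensities $w(a,b)h(db)$ and $w(b,a)h(db)$. A point $b$ stands for a successor or a predecessor of $a$ about which only the belief $b$ is held. The \emph{reference law} of a Poisson observation is always the law obtained by replacing $w$ with $1$. The likelihood ratio of the star to its reference law is
\[
 \Lambda(a)=\exp\Bigl\{-\!\int[w(a,b)+w(b,a)-2]\,h(db)\Bigr\}\prod_{b\in\Pi_1}w(a,b)\prod_{b\in\Pi_2}w(b,a).
\]
Let the letter be uniform, and put $Z=k^{-1}\sum_{a}\Lambda(a)$. Denote by $\T(h)\in\M$ the law of the posterior $m=\Lambda/(kZ)$, and let $d(h)=E\ln Z$. Expanding in the number of points shows that $\T$ and $d$ are weakly continuous. Since $E\ln\Lambda(a)=Q(\omega,h)$,
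\begin{equation}\label{eq:starinfo}
 I(a;S(h))=Q(\omega,h)-d(h)=\ln k-\Hb(\T(h)).
\end{equation}

Write $\mu\preceq\nu$ if there are random beliefs $b\sim\mu$ and $m\sim\nu$ with $E[m|b]=b$. If one observation can be simulated from another without knowing the letter, their posterior laws are ordered in this way. The order is preserved by mixtures. Its greatest element is $\omega$, and its least element is the point mass at the uniform belief.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item[(a)] The relation $\preceq$ is a closed partial order on $\M$. Every totally ordered subset has a supremum, and monotone sequences converge.
\item[(b)] If $0\le c_i\le c_i'$ and $\mu_i\preceq\mu_i'$, then $S(\sum c_i\mu_i)$ can be simulated from $S(\sum c'_i\mu'_i)$. In particular, $\T(\sum c_i\mu_i)\preceq\T(\sum c'_i\mu'_i)$.
\item[(c)] If $\mu\preceq\nu$ and $g\in\M$, then $0\le Q(\nu-\mu,g)=O\bigl(\sqrt{\Hb(\mu)-\Hb(\nu)}\bigr)$.
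\item[(d)] If $\mu\preceq\nu$ and $\mu'\preceq\nu'$, then $\xi(\nu-\mu,\nu'-\mu')\ge0$.
\end{enumerate}
\end{lemma}

The next lemma is a form of the relation between information and estimation in Poisson channels \cite{aw}.

\begin{lemma}\label{lem:poisson}
Let $\sigma$ take finitely many values, and let $D$ be any data. Given $\sigma$, let $\Pi_r$ be independent of $D$ and Poisson with intensity $r\lambda(y,\sigma)\rho(dy)$, where $\rho$ has finite mass $|\rho|$ and $1/\kappa\le\lambda\le\kappa$. Let $Z_r$ be the likelihood ratio of $\Pi_r$ given $D$ to the Poisson law with intensity $r\rho$. Then $I(\sigma;\Pi_r|D)=O(r|\rho|)$, and
\[
 \frac{\partial}{\partial r}E[\ln Z_r|D]=\int E\bigl[\varphi\bigl(E[\lambda(y,\sigma)|D,\Pi_r]\bigr)\,\big|\,D\bigr]\rho(dy).
\]
\end{lemma}

Both lemmas are proved in Appendix~A. Merging independent Poisson observations of the same kind loses no information and leaves likelihood ratios unchanged. Lemma~\ref{lem:poisson} therefore gives the effect of raising any intensity.

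\section{The Main Results}\label{sec:main}

Call $\mu\in\M$ a \emph{fixed point} if $\mu=\T(\alpha\mu)$. This means that a letter whose neighbors are known through $\mu$ becomes known through $\mu$ itself. With $m,m'$ drawn independently from $\mu$, define
\begin{equation}\label{eq:formula}
 \Eq_\alpha(\mu)=EH(m)-\alpha E\sum_{a,b}m(a)m'(b)\,w(a,b)\ln\frac{w(a,b)\,w(m,m')}{w(a,m')\,w(m,b)},
 \qquad
 \Eq^*(\alpha)=\max_{\mu=\T(\alpha\mu)}\Eq_\alpha(\mu).
\end{equation}
The main result, Theorem~\ref{thm:markov}, is that for every source satisfying \eqref{eq:bounded} and every $n\ge k$,
\begin{equation}\label{eq:main}
 H(\Psi^n)=H(X^n)-k\,\Eq^*(n/k)+E\ln K_0!+O(\sqrt{nk}).
\end{equation}
The error is $o(n)$ whenever $n/k\to\infty$. The range of most interest is $n=\Theta(k\ln k)$, where the transitions first carry enough information to pay for the dictionary. There, the gap in \eqref{eq:simple} is of order $k\ln k$ for any source of constant redundancy per letter, whereas the error in \eqref{eq:main} is $O(k\sqrt{\ln k})$. The term $E\ln K_0!$ is at most $k(\ln k)e^{-n/(Ck)}$, which is negligible in that range.

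The formula also locates Shannon's prediction. For a doubly stochastic chain, the point mass at the uniform belief is a fixed point. Its value is $\ln k-\alpha[\ln k-H(X_2|X_1)]$, which is Shannon's line. Other fixed points describe partial decipherment, and the true equivocation is the upper envelope of all of them.

When $w-1$ has operator norm at most $k^{1/2+o(1)}$, Theorem~\ref{thm:quasi} evaluates this envelope for $k\le n=O(k\ln k)$:
\begin{equation}\label{eq:quasi}
 H(\sigma|Y^n)=\max_{S\subseteq[k]}\bigl\{|S|\ln k-nD(S)\bigr\}+o(k\ln k),
 \qquad D(S)=\frac1{k^2}\sum_{a\in S\text{ or }b\in S}\varphi(w(a,b)).
\end{equation}
For a chain with a randomly drawn transition matrix and $n=\Theta(k\ln k)$, this reduces to
\begin{equation}\label{eq:shannon}
 H(\Psi^n)=\min\{H(X^n),\,(n-k)\ln k\}+o(k\ln k).
\end{equation}

\section{Bounds for Independent Pairs}\label{sec:pairs}

Let $G(t)$ be the directed multigraph on the cipher symbols in which, given $\sigma$, the number of edges from $u$ to $v$ is Poisson with mean $t\,w(\sigma_u,\sigma_v)/k$, independently over $(u,v)\in[k]^2$. Thus $G=G(\alpha)$ is an enciphered sample of about $n$ independent pairs of letters.

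\begin{theorem}\label{thm:pairs}
Let $w$ be any $k\times k$ matrix with entries in $[1/\kappa,\kappa]$ and average $1$, and let $1\le\alpha\le k^{1/25}$. Then
\[
 k\Eq^*(\alpha)-k-O(\alpha k^{24/25})\ \le\ H(\sigma|G)\ \le\ k\Eq^*(\alpha)+O(\alpha k^{24/25}).
\]
\end{theorem}

In particular, $H(\sigma|G)=k\Eq^*(\alpha)+O(k)$. The term $-k$ cannot be removed, since $w\equiv1$ gives $\Eq^*=\ln k$ and $H(\sigma|G)=\ln k!$.

The proof is carried out in terms of divergences. Let $F_0$ be the divergence of $G$ from its reference law. Put $\B(\mu)=d(\alpha\mu)-\alpha\xi(\mu,\mu)$, and let $\B^*$ be its maximum over fixed points. The definition \eqref{eq:formula} reads $\Eq_\alpha(\mu)=\Hb(\mu)-\alpha\xi(\omega-\mu,\omega-\mu)$. By \eqref{eq:starinfo}, every fixed point therefore satisfies
\begin{equation}\label{eq:EB}
 \Eq_\alpha(\mu)=\ln k-\alpha\xi(\omega,\omega)+\B(\mu).
\end{equation}
Likewise, $H(\sigma|G)=\ln k!-k\alpha\xi(\omega,\omega)+F_0$. Since $\ln k!=k\ln k-k+O(\ln k)$, it suffices to prove
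\begin{equation}\label{eq:goal}
 \B^*-O(\alpha k^{-1/25})\le F_0/k\le\B^*+1+O(\alpha k^{-1/25}).
\end{equation}
The following parameters are used throughout the section:
\[
 J=\lceil\alpha k^{1/3}\rceil,\quad \delta=\alpha/J=\Theta(k^{-1/3}),\quad s=\lceil k^{3/4}\rceil,\quad R_0=\lceil k^{5/6}\rceil .
\]

\subsection{The Single-Letter System}

Suppose that, in addition to its star, a letter is revealed with probability $\theta$. The posterior law and the divergence of the star, conditioned on the revealing, become
\[
 \T_\theta(h)=(1-\theta)\T(h)+\theta\omega,\qquad d_\theta(h)=d(h)+\theta I(a;S(h)).
\]
Thus $d\le d_\theta\le d+\theta\ln k$. For a \emph{position} $z=(t,h)$ with $t\ge0$, and for $x\in\M$, define
\[
 T_z(x)=\T_\theta(h+tx),\qquad U_z(x)=d_\theta(h+tx)-\tfrac t2Q(x,x).
\]
For $z=(\alpha,0)$ and $\theta=0$, the function $U_z$ is $\B$.

\begin{lemma}\label{lem:relax}
\begin{enumerate}
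\item[(a)] If $x$ and $T_z(x)$ are comparable, the iterates of $T_z$ from $x$ converge monotonically to a limit $[x]_z$. This limit is fixed by $T_z$, and $U_z([x]_z)\ge U_z(x)$.
\item[(b)] Let $x$ be fixed by $T_z$, and let $z'=z+(\tau,h')$ be a position, where $\tau$ and $h'$ are both nonnegative or both nonpositive. Then $[x]_{z'}$ is defined, and
\[
 U_{z'}([x]_{z'})\ge U_z(x)+\tfrac\tau2Q(x,x)+Q(x,h').
\]
\item[(c)] If $g\in\M$ and $\theta+2\kappa\delta\le\theta'\le1$, then $\T_\theta(h+\delta g)\preceq\T_{\theta'}(h)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~B. By Lemma~\ref{lem:order}(b), the limit $[x]_z$ is nondecreasing in $x$, in $\theta$, and in the measures that make up $h$, wherever it is defined.

Apply part (a) to $x=\omega$, with $z=(\alpha,0)$ and $\theta=0$. It shows that fixed points exist, so the maxima above are attained by compactness. It also shows, with \eqref{eq:starinfo}, that $\B^*\ge\B(\omega)\ge\alpha\xi(\omega,\omega)-\ln k$. Together with \eqref{eq:EB} and Lemma~\ref{lem:order}(d), this gives, for every $\alpha$,
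\begin{equation}\label{eq:range}
 0\le\Eq^*(\alpha)\le\ln k .
\end{equation}

\subsection{The $k$-Letter System}

Let $\av=(a_1,\ldots,a_R)$ be a sequence of letters, and let $z=(t,h)$. The data $D(z,\av)$ consist of
\begin{itemize}
\item the graph $G(t)$;
\item a star $S(h)$ of the letter $\sigma_u$, for every symbol $u$;
\item the \emph{pins} $\sigma^{-1}(a_1),\ldots,\sigma^{-1}(a_R)$.
\end{itemize}
The graph and the stars are independent given $\sigma$. Let $F(z,\av)$ be their divergence from the reference law, conditioned on the pins. Conditioning raises the divergence by the mutual information with the pins, which lies in $[0,R\ln k]$. Hence
\begin{equation}\label{eq:ends}
\begin{aligned}
 F_0&\le F((\alpha,0),\av)\le F_0+R\ln k,\\
 k\,d(h)&\le F((0,h),\av)\le k\,d(h)+k+R\ln k .
\end{aligned}
\end{equation}
For the second line, note that without pins the divergence of the stars is $k\,d(h)$ plus the divergence of their joint law from the product of its marginals. The latter is at most $\ln(k^k/k!)\le k$, because a uniform permutation is an i.i.d.\ sequence conditioned on an event of probability $k!/k^k$.

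\begin{lemma}\label{lem:step}
Let $D=D((t,h),\av)$, where $t+h(\Delta)\le\alpha$. Let $u,u_1,\ldots,u_s$ be independent uniform symbols. Let $\nu$ be the law of the posterior of $\sigma_u$ given $(D,u)$, and put
\[
 \gamma=I(\sigma_u;\sigma_{u_1},\ldots,\sigma_{u_s}\,|\,D,u,u_1,\ldots,u_s).
\]
Then, for every $g\in\M$,
\begin{align*}
 F((t+\delta,h),\av)-F((t,h),\av)&=k\delta\bigl[\tfrac12Q(\nu,\nu)+O(\sqrt\gamma+k^{-1/25})\bigr],\\
 F((t,h+\delta g),\av)-F((t,h),\av)&=k\delta\bigl[Q(\nu,g)+O(\sqrt\gamma+k^{-1/25})\bigr].
\end{align*}
\end{lemma}

The proof is in Appendix~C. Lemmas \ref{lem:relax}(b) and \ref{lem:step} show that the two systems respond to a small move by the same rule, each in terms of its own state. The states may be very different. The path constructed next makes this irrelevant.

\subsection{A Common Path}

A \emph{schedule} assigns a measure $g_j^{\av}\in\M$ to each $0\le j<J$ and each sequence $\av$ of length at most $R_0+s$, in such a way that $g_j^{\av}\preceq g_j^{\av'}$ whenever $\av'$ extends $\av$. The superscript $\av$ is omitted when it is clear. A schedule defines
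\[
 t_j=\alpha-j\delta,\qquad h_j=\delta\sum_{i<j}g_i,\qquad z_j=(t_j,h_j),\qquad z_j^-=(t_{j+1},h_j).
\]
The path $z_0,z_0^-,z_1,z_1^-,\ldots,z_J$ alternately removes edges and enlarges the stars. Let $\nu_j$ and $\gamma_j$ be the quantities of Lemma~\ref{lem:step} for the data $D(z_j^-,\av)$.

The single-letter system uses $\theta=R/k$, where $R$ is the length of $\av$. It has a state $y_j$ at $z_j$ and a state $x_j$ at $z_j^-$. These are defined in one of two modes.

\emph{Forward mode}, started from a fixed point $\mu$:
\[
 y_0=[\mu]_{z_0},\qquad x_j=[y_j]_{z_j^-},\qquad y_{j+1}=[x_j]_{z_{j+1}} .
\]
Here $y_0$ is defined because $\mu=\T(\alpha\mu)\preceq\T_\theta(\alpha\mu)$.

\emph{Backward mode}:
\[
 y_J=\T_\theta(h_J),\qquad x_j=[y_{j+1}]_{z_j^-},\qquad y_j=[x_j]_{z_j} .
\]

Let $y_j^+$ be the state from which $x_j$ is obtained. It is $y_j$ in the forward mode and $y_{j+1}$ in the backward mode. In both cases $x_j\preceq y_j^+$.

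From now on, $\av$ consists of $R$ independent uniform letters, where $R$ is uniform on $\{0,\ldots,R_0-1\}$.

\begin{lemma}\label{lem:path}
In either mode there is a schedule such that $g_j=\frac12(\nu_j+x_j)$ for all $j$ and all sequences. For this schedule and every $j$,
\[
 E\gamma_j\le\frac{s\ln k}{R_0},\qquad E\bigl[\Hb(x_j)-\Hb(y_j^+)\bigr]\le\frac{s\ln k}{R_0}.
\]
\end{lemma}

\begin{proof}
If the schedule is increased or $\av$ is extended, the old data can be simulated from the new data, by Lemma~\ref{lem:order}(b). So $\nu_j$ increases. The states $x_j$ and $y_j$ also increase, by induction along the recursion. Therefore $g\mapsto\frac12(\nu+x)$ is an order-preserving map from schedules to schedules.

Under the coordinatewise order, schedules have a least element, and every totally ordered set of schedules has a supremum by Lemma~\ref{lem:order}(a). Every order-preserving self-map of a partially ordered set with these two properties has a fixed point \cite{markowsky}. This gives the schedule.

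Let $\av'$ extend $\av$ by $s$ more independent uniform letters. For any family $\chi^{\av}\in\M$ that increases under extension, the mean of $\Hb(\chi^{\av})$ is a nonincreasing function of the length with values in $[0,\ln k]$. Telescoping over $R$ gives
\begin{equation}\label{eq:tele}
 E\bigl[\Hb(\chi^{\av})-\Hb(\chi^{\av'})\bigr]\le s\ln k/R_0 .
\end{equation}
Pinning $s$ uniform letters is the same as revealing the letters of $s$ uniform symbols. The stars that belong to $\av'$ can simulate those that belong to $\av$. Hence
\[
 \gamma_j^{\av}\le\Hb(\nu_j^{\av})-E[\Hb(\nu_j^{\av'})\,|\,\av],
\]
and \eqref{eq:tele} proves the first bound.

For the second bound, put $y=(y_j^+)^{\av}$. In both modes $y=\T_\theta(h_j^{\av}+t_{j+1}y+\delta g)$ for some $g\in\M$, namely $g=y$ or $g=g_j^{\av}$. Let $\theta'=\theta+s/k$. Since $s/k\ge2\kappa\delta$, Lemmas \ref{lem:relax}(c) and \ref{lem:order}(b) give
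\[
 y\preceq\T_{\theta'}(h_j^{\av'}+t_{j+1}y).
\]
The iteration that defines $x_j^{\av'}$ uses this last map, and starts from $(y_j^+)^{\av'}\succeq y$. All its iterates therefore dominate $y$, and so $y\preceq x_j^{\av'}$. Now apply \eqref{eq:tele} to $x_j$.
\end{proof}

\subsection{The Lower and Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Use the schedule of Lemma~\ref{lem:path}. Write $A\lesssim B$ if $EA\le EB+O(\alpha k^{-1/25})$, where the mean is over $\av$. Note that $\sqrt{s\ln k/R_0}$ and $R_0\ln k/k$ are both $O(k^{-1/25})$, and that $J\delta=\alpha$.

The choice $g_j=\frac12(\nu_j+x_j)$ gives the identity on which the proof rests:
\begin{equation}\label{eq:key}
 Q(\nu_j,g_j)-\tfrac12Q(\nu_j,\nu_j)=\tfrac12Q(\nu_j,x_j)=Q(x_j,g_j)-\tfrac12Q(x_j,x_j).
\end{equation}
Put $W=d(h_J)-\frac\delta2\sum_{j<J}Q(\nu_j,x_j)$. By Lemma~\ref{lem:step} at $z_j^-$ and the first equality in \eqref{eq:key},
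\[
 F(z_{j+1},\av)-F(z_j,\av)=k\delta\bigl[\tfrac12Q(\nu_j,x_j)+O(\sqrt{\gamma_j}+k^{-1/25})\bigr].
\]
Sum over $j$, and use \eqref{eq:ends}, Lemma~\ref{lem:path} and Jensen's inequality. In either mode,
\begin{equation}\label{eq:W}
 W\lesssim F_0/k\lesssim W+1 .
\end{equation}
Let $\zeta_j=\sqrt{\Hb(x_j)-\Hb(y_j^+)}$. By Lemma~\ref{lem:order}(c), replacing $y_j^+$ with $x_j$ in an argument of $Q$ costs $O(\zeta_j)$. By Lemma~\ref{lem:path}, $\delta\sum_j\zeta_j\lesssim0$. Note also that $U_{z_J}(y_J)=d_\theta(h_J)$, since $t_J=0$.

\emph{Lower bound.} Take the forward mode from a fixed point $\mu$ with $\B(\mu)=\B^*$. Two applications of Lemma~\ref{lem:relax}(b), followed by \eqref{eq:key}, give
\[
 U_{z_{j+1}}(y_{j+1})-U_{z_j}(y_j)\ge\delta\bigl[Q(x_j,g_j)-\tfrac12Q(y_j,y_j)\bigr]
 \ge\delta\bigl[\tfrac12Q(\nu_j,x_j)-O(\zeta_j)\bigr].
\]
Moreover, $U_{z_0}(y_0)\ge U_{z_0}(\mu)\ge\B(\mu)$. Summing over $j$ yields $\B^*\lesssim W$.

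\emph{Upper bound.} Take the backward mode. In the same way,
\[
 U_{z_j}(y_j)-U_{z_{j+1}}(y_{j+1})\ge\delta\bigl[\tfrac12Q(x_j,x_j)-Q(y_{j+1},g_j)\bigr]
 \ge-\delta\bigl[\tfrac12Q(\nu_j,x_j)+O(\zeta_j)\bigr].
\]
Summing yields $W\lesssim U_{z_0}(y_0)$, and $U_{z_0}(y_0)\le\B(y_0)+\theta\ln k$. Since $y_0=\T_\theta(\alpha y_0)\succeq\T(\alpha y_0)$, Lemma~\ref{lem:relax}(a) with $\theta=0$ produces a fixed point at which $\B$ is at least $\B(y_0)$. Thus $W\lesssim\B^*$.

Combining each of these bounds with \eqref{eq:W} proves \eqref{eq:goal}.
\end{proof}

\section{Bounds for Markov Sources}\label{sec:markov}

\begin{theorem}\label{thm:markov}
For every stationary Markov source satisfying \eqref{eq:bounded} and every $n\ge k$,
\[
 H(\sigma|Y^n)=k\,\Eq^*(n/k)+O(\sqrt{nk}).
\]
Consequently, the pattern entropy is given by \eqref{eq:main}.
\end{theorem}

A Markov sequence differs from independent pairs in two ways. Its transitions form a path, and each occurrence of a letter is shared by two transitions. The proof handles the first difference by a coupling, and the second by revealing the approximate letter probabilities.

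\begin{proof}
If $\alpha>k^{1/25}$, then $k\ln k=O(\sqrt{nk})$, and the claim follows from \eqref{eq:range}. Otherwise, by Theorem~\ref{thm:pairs}, it suffices to show that
\begin{equation}\label{eq:transfer}
 H(\sigma|Y^n)=H(\sigma|G)+O(\sqrt{nk}).
\end{equation}

Give the letter $a$ the class $c(a)=\lfloor\alpha\ln(kp(a))\rfloor$. There are $O(\alpha)$ classes. Revealing $c(\sigma_u)$ for all $u$ therefore changes either equivocation by at most $k\ln O(\alpha)=O(\sqrt{nk})$. Let $\Gamma$ be the group of permutations of the letters that preserve classes. For a matrix $N$ of counts, put
\[
 \Phi(N)=\ln\sum_{\pi\in\Gamma}\prod_{a,b}\Bigl(\frac{w(\pi a,\pi b)}{w(a,b)}\Bigr)^{N_{ab}} .
\]
By Bayes' rule, the equivocation given $G$ and the classes is $E\Phi(N')$, where the $N'_{ab}$ are independent Poisson variables with means $np(a)P(b|a)$.

The equivocation given $Y^n$ and the classes is $E\ln\sum_{\pi\in\Gamma}\Pr(\pi X^n)/\Pr(X^n)$. For $\pi\in\Gamma$ we have $|\ln p(\pi a)-\ln p(a)|\le1/\alpha$. This equivocation is therefore $E\Phi(N)+O(n/\alpha)$, where $N$ counts the transitions in $X^n$, and $n/\alpha=k$.

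Changing one count by one changes $\Phi$ by at most $2\ln\kappa$, so it remains to couple $N$ and $N'$. Give each letter $a$ an infinite list of independent successors drawn from $P(\cdot|a)$. The chain reads the next entry of this list whenever it leaves $a$, which it does $n_a$ times. Let row $a$ of $N'$ count the first $n'_a$ entries of the same list, where the $n'_a$ are independent Poisson variables with means $np(a)$. Then
\[
 \|N-N'\|_1=\sum_a|n_a-n_a'| .
\]
By \eqref{eq:bounded}, two copies of the chain can be coupled with probability at least $1/C$ at each step. Hence $|P^l(a|a)-p(a)|\le(1-1/C)^l$, and $\operatorname{Var}n_a=O(np(a))$. Also $En_a=(n-1)p(a)$. It follows that
\[
 E\|N-N'\|_1=O\Bigl(\sum_a\sqrt{np(a)}\Bigr)=O(\sqrt{nk}).
\]
This proves \eqref{eq:transfer}, and \eqref{eq:main} follows from \eqref{eq:identity}.
\end{proof}

\section{The Unicity Distance}\label{sec:unicity}

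Let $\tilde w=w-1$ entrywise, and let $\|\cdot\|$ be the operator norm. A matrix of independent bounded centered entries has norm of order $\sqrt k$. Sources that come close to this value admit an explicit solution.

\begin{theorem}\label{thm:quasi}
Consider sources satisfying \eqref{eq:bounded}, with $k\to\infty$, $\|\tilde w\|\le k^{1/2+o(1)}$ and $k\le n=O(k\ln k)$. Then \eqref{eq:quasi} holds.
\end{theorem}

The maximizing set $S$ plays the role of the letters that are still undeciphered, and $D(S)$ is the redundancy of the transitions that involve them. A related densest subgraph criterion governs the alignment of correlated random graphs \cite{dingdu}.

\begin{example}[Shannon's curve]
Suppose also that the row averages of $\varphi(w)$ differ from their common mean $D=D([k])$ by $o(1)$ on average. Then $D(S)\ge|S|D/k-o(1)$, so the maximum in \eqref{eq:quasi} is $(k\ln k-nD)^++o(k\ln k)$. The norm condition forces $H(X_1)=\ln k-o(1)$. Thus $D=\ln k-H(X_2|X_1)+o(1)$, which is Shannon's redundancy. For $n=\Theta(k\ln k)$ this gives \eqref{eq:shannon}.

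These hypotheses hold with high probability if $P$ is obtained by normalizing the rows of a matrix $A$ of i.i.d.\ entries with mean $1$, taken from a fixed compact subset of $(0,\infty)$. Indeed, $\|A-1\|=O(\sqrt k)$, and the row sums are $k+O(\sqrt{k\ln k})$. Hence $kP$ is within $O(\sqrt{k\ln k})$ of $A$ in Frobenius norm. From $kp-1=p(kP-1)$ it follows that $\|kp-1\|_2=O(\sqrt{\ln k})$, so $w$ is within $O(\sqrt{k\ln k})$ of $A$ as well. The condition on the rows follows from the law of large numbers.
\end{example}

\begin{example}[Decipherment in two stages]
Let $q$ be an odd prime, $k=2q$, and let $\chi$ be the quadratic character modulo $q$. On the alphabet $\{1,2\}\times\mathbb Z_q$, put $w((i,x),(j,y))=1+\rho_{ij}\chi(x-y)$, where $0<\rho_{ij}<1$. This defines a doubly stochastic chain with $\|\tilde w\|\le2\sqrt q$. Let $\frac12[\varphi(1+\rho_{ij})+\varphi(1-\rho_{ij})]$ equal $d_1$ for $i=j=1$ and $d_2$ otherwise, with $d_1>3d_2$.

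Since the matrix $\chi(x-y)$ has norm $\sqrt q$, up to $o(1)$ the value $D(S)$ depends only on the sizes of the two halves of $S$. The objective is convex in each size. Thus
\[
 H(\sigma|Y^n)=\max\Bigl\{k\ln k-\tfrac{n(d_1+3d_2)}4,\ \tfrac{k\ln k}2-\tfrac{3nd_2}4,\ 0\Bigr\}+o(k\ln k).
\]
The equivocation first becomes $o(k\ln k)$ at $n\sim2k\ln k/(3d_2)$. Shannon's estimate is $4k\ln k/(d_1+3d_2)$. The ratio of the two is unbounded as $d_2\to0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
For the lower bound, use \eqref{eq:transfer} and pin all letters outside $S$. The remaining key has entropy $\ln|S|!\ge|S|\ln k-k$. The information that $G$ gives about it is at most $nD(S)$. This is seen by comparing $G$ with the law in which $w$ is replaced by $1$ on all pairs that involve $S$.

For the upper bound, let $\mu$ be a fixed point and fix $\varepsilon\in(0,1)$. Write $\|\tilde w\|^2\le k\lambda$ with $1\le\lambda=k^{o(1)}$. All estimates below are uniform in $\mu$. Consider the star $S(\alpha\mu)$ of a uniform letter $a$. Given $a$, the variable $\ln\Lambda(a)$ has variance $O(\alpha)$ and mean $\alpha i_a$, where
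\[
 i_a=\int[\varphi(w(a,b))+\varphi(w(b,a))]\,\mu(db).
\]

\emph{The divergence of the star.} For any letter $a'$, we have $E[\Lambda(a')|a]=\exp\{\alpha\Sigma(a,a')\}$, where
\[
 \Sigma=\tilde wM\tilde w^{\top}+\tilde w^{\top}M\tilde w,\qquad M=\int bb^{\top}\mu(db).
\]
Jensen's inequality gives $\|M\|\le1/k$, so $\|\Sigma\|\le2\lambda$. The set $L_a$ consisting of $a$ and all $a'$ with $\Sigma(a,a')>\varepsilon$ therefore has at most $1+4\lambda^2/\varepsilon^2$ elements.

Split $Z=Z_1+\Lambda(a)Z_2/k$, where $Z_2=\sum_{a'\in L_a}\Lambda(a')/\Lambda(a)\ge1$. Then $E[Z_1|a]\le e^{\varepsilon\alpha}$ and $E[Z_2|a]=|L_a|$. Since
\[
 \ln Z\le\ln2+\ln(1+Z_1)+(\ln\Lambda(a)-\ln k)^++\ln Z_2,
\]
it follows for large $k$ that
\begin{equation}\label{eq:dbound}
 d(\alpha\mu)\le\frac1k\sum_a(\alpha i_a-\ln k)^++O(\varepsilon\ln k).
\end{equation}

\emph{Letters that stay hidden.} Let $T=\{a:\alpha i_a\ge(1-\varepsilon)\ln k\}$. Since $Z$ is the density of the star with respect to the reference law, $\Pr(Z<k^{-\varepsilon/4})\le k^{-\varepsilon/4}$. For $a\notin T$, Chebyshev's inequality gives $\Lambda(a)\le k^{1-3\varepsilon/4}$ with probability $1-o(1)$. Hence the posterior $m\sim\mu$ satisfies
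\[
 \Pr\bigl(a\notin T,\ m(a)>k^{-\varepsilon/2}\bigr)=o(1).
\]
Given $m$, the letter $a$ has law $m$. So the restriction of $m$ to $T^c$ is a sum $m_1+m_2$, where $\|m_1\|_2^2\le k^{-\varepsilon/2}$ and $E\|m_2\|_1=o(1)$. For a uniform letter $b$,
\[
 E\,\tilde w(m_1,b)^2\le\lambda k^{-\varepsilon/2}=o(1),\qquad E|\tilde w(m_2,b)|=o(1).
\]
The same holds with the arguments exchanged. By the triangle inequality, the resulting $o(1)$ bound on $E|\tilde w(m_1+m_2,b)|$ persists if $b$ is replaced by an independent belief with uniform mean, or by its restriction to $T$.

Let $w_T$ equal $w$ on $T\times T$ and $1$ elsewhere, and define $\xi_T$ and $Q_T$ from $w_T$. The last estimates show that
\[
 \xi(\mu,\mu)=\xi_T(\mu,\mu)+o(1),\qquad \frac1k\sum_{a\in T}i_a=Q_T(\omega,\mu)+o(1).
\]
The proof of Lemma~\ref{lem:order}(d) applies to any positive matrix, so $Q_T(\omega,\mu)-\xi_T(\mu,\mu)\le\xi_T(\omega,\omega)$. With \eqref{eq:dbound}, this yields
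\[
 \B(\mu)\le\alpha\xi_T(\omega,\omega)-\frac{|T|}k\ln k+O(\varepsilon\ln k).
\]
By \eqref{eq:EB}, $k\Eq_\alpha(\mu)\le|T^c|\ln k-nD(T^c)+O(\varepsilon k\ln k)$. Apply Theorem~\ref{thm:markov} and let $\varepsilon\to0$.
\end{proof}

\section{Summary and Conclusions}

Matching bounds were derived on the pattern entropy of Markov sources over large alphabets. The entropy lost by discarding the dictionary was shown to be governed by the largest value of \eqref{eq:formula} over the fixed points of a single-letter inference problem. This determines the equivocation curve of the substitution cipher, and it identifies Shannon's line as the contribution of one fixed point. For quasi-random sources the curve reduces to a maximum over sets of letters.

The results cover first-order chains that satisfy \eqref{eq:bounded}, and their error terms are $o(n)$ only when $n/k\to\infty$. Longer memory and heavy-tailed transition probabilities are not treated. No efficient algorithm for evaluating \eqref{eq:formula} for a general matrix is claimed.

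\section*{Appendix A -- Proof of Lemmas \ref{lem:order} and \ref{lem:poisson}}

\emph{Lemma~\ref{lem:order}(a).} Transitivity follows by composing couplings. Closedness follows by taking weak limits of couplings. For a coupling with $E[m|b]=b$,
\begin{equation}\label{eq:gap}
 \Hb(\mu)-\Hb(\nu)=E\,D(m\|b),
\end{equation}
where $D(\cdot\|\cdot)$ is relative entropy. This gives antisymmetry. A nonempty totally ordered set, viewed as an increasing net, has a cluster point by compactness. By closedness, that point is an upper bound and lies below every other upper bound. In the same way, any two cluster points of a monotone sequence dominate each other, so they coincide.

\emph{(b).} Assign each point of the larger star to one of its components, with probabilities given by the densities of the components. These probabilities do not depend on the letter. Keep a point of component $i$ with probability $c_i/c'_i$, and replace its value $m$ by $b$, drawn from the coupling given $m$. The new intensity is $c_iE[w(a,m)|b]\,\mu_i(db)=c_iw(a,b)\mu_i(db)$, and similarly for the second process.

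\emph{(c).} The sign follows from the convexity of $\varphi$. The function $\varphi$ is Lipschitz on $[1/\kappa,\kappa]$, so the difference is $O(E\|m-b\|_1)$. Now apply Pinsker's inequality and \eqref{eq:gap}.

\emph{(d).} Take independent couplings $(b,m)$ and $(b',m')$. The affine parts of $\varphi$ cancel, and bilinearity gives
\[
 \xi(\nu-\mu,\nu'-\mu')=E\Bigl[w(m,m')\ln\frac{w(m,m')}{y}\Bigr],\qquad y=\frac{w(m,b')\,w(b,m')}{w(b,b')} .
\]
Since $x\ln(x/y)\ge x-y$, this is at least $Ew(m,m')-Ey$. Given $(b,b')$, both terms have mean $w(b,b')$.

\medskip
\emph{Lemma~\ref{lem:poisson}.} Let $\hat\lambda(y)=E[\lambda(y,\sigma)|D,\Pi_r]$, and raise $r$ by $\epsilon$. A single point is added at $y$ with probability $\epsilon\hat\lambda(y)\rho(dy)$ to first order, and $\ln Z_r$ then grows by $\ln\hat\lambda(y)+O(\epsilon)$. If no point is added, it grows by $-\epsilon\int(\hat\lambda-1)\,d\rho+O(\epsilon^2)$. Two or more points contribute $O(\epsilon^2)$. The mean increment is $\epsilon\int\varphi(\hat\lambda)\,d\rho+O(\epsilon^2)$. Finally, the mutual information is at most the divergence from the reference law given $\sigma$, which is $r\int E\varphi(\lambda)\,d\rho$. \hfill$\Box$

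\section*{Appendix B -- Proof of Lemma \ref{lem:relax}}

By Lemma~\ref{lem:poisson},
\begin{equation}\label{eq:deriv}
 \frac{\partial}{\partial r}d_\theta(h+rg)=Q(\T_\theta(h+rg),g)
\end{equation}
for $g\ge0$. These derivatives are continuous. By the chain rule, \eqref{eq:deriv} therefore holds along any segment of nonnegative measures.

\emph{(a).} Let $x'=T_z(x)$ and $x_r=(1-r)x+rx'$ for $0\le r\le1$. By \eqref{eq:deriv},
\[
 \frac{\partial}{\partial r}U_z(x_r)=t\,Q\bigl(T_z(x_r)-x_r,\ x'-x\bigr).
\]
If $x\preceq x'$, then $x\preceq x_r\preceq x'\preceq T_z(x_r)$, and the derivative is nonnegative by Lemma~\ref{lem:order}(d). If $x\succeq x'$, all these relations are reversed, and the derivative is again nonnegative. So $U_z$ does not decrease along the iteration. The iterates are monotone and hence converge. Continuity completes the proof.

\emph{(b).} Put $g=h'+\tau x$. For $0\le r\le1$, the measure $\T_\theta(h+tx+rg)$ dominates $x$ if $g\ge0$, and is dominated by $x$ if $g\le0$. In particular, $[x]_{z'}$ is defined. In both cases, \eqref{eq:deriv} and Lemma~\ref{lem:order}(c) give
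\[
 d_\theta(h+tx+g)-d_\theta(h+tx)\ge Q(x,g).
\]
Subtract $\frac\tau2Q(x,x)$ and apply (a).

\emph{(c).} Using a private coin, split the event of probability $\theta'$ on which the letter is revealed into two parts, of probabilities $\theta$ and $\theta'-\theta$. On the first part, report the letter. Outside it, the letter is still available with conditional probability $\beta=(\theta'-\theta)/(1-\theta)\ge2\kappa\delta$.

The star $S(\delta g)$ of any letter $a$ is empty with probability at least $1-2\kappa\delta\ge1-\beta$. Its law is thus a mixture of the empty star, with weight $1-\beta$, and some law $L_a$, with weight $\beta$. Draw from $L_a$ when the letter is available, and output the empty star otherwise. Merging the result with $S(h)$ simulates the observation that defines $\T_\theta(h+\delta g)$. \hfill$\Box$

\section*{Appendix C -- Proof of Lemma \ref{lem:step}}

Let $m_u$ be the posterior of $\sigma_u$ given $D$. Put $\eta=\sqrt\gamma+k^{-1/24}$. Sampled symbols are always included in the conditioning.

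\emph{Step 1: Stability of the posteriors.} Let $V$ be any further data, with $u,u_1,\ldots,u_s$ independent of $(\sigma,D,V)$. By the chain rule,
\begin{align*}
 I(\sigma;V|D)&\ge\sum_{l=1}^s\bigl[H(\sigma_{u_l}|D,\sigma_{u_1},\ldots,\sigma_{u_{l-1}})-H(\sigma_{u_l}|D,V,\sigma_{u_1},\ldots,\sigma_{u_{l-1}})\bigr]\\
 &\ge s\bigl[H(\sigma_u|D)-\gamma-H(\sigma_u|D,V)\bigr].
\end{align*}
Thus $I(\sigma_u;V|D)\le\gamma+I(\sigma;V|D)/s$. Let $m_u^V$ be the posterior given $(D,V)$. Since $\delta k/s\le k^{-1/12}$, Pinsker's inequality shows that
\begin{equation}\label{eq:stable}
 E\|m_u^V-m_u\|_1=O(\eta)\qquad\text{whenever }I(\sigma;V|D)=O(\delta k).
\end{equation}

\emph{Step 2: Enlarging the stars.} Let $V$ consist of additional stars $S(rg)$ at all symbols, with $r\le\delta$. By Lemma~\ref{lem:poisson}, $I(\sigma;V|D)=O(\delta k)$, and the derivative of $F$ in $r$ is $kQ(\nu^V,g)$, where $\nu^V$ is the law of $m_u^V$. By \eqref{eq:stable} this equals $k[Q(\nu,g)+O(\eta)]$. Integration over $r$ gives the second claim.

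\emph{Step 3: Adding edges.} Let $V$ be an additional graph $G(r)$, with $r\le\delta$, and let $v$ be another independent uniform symbol. The derivative of $F$ in $r$ is $kE\varphi(E[w(\sigma_u,\sigma_v)|D,V])$. The data $V'=(V,v,\sigma_v)$ carry information $O(\delta k+\ln k)=O(\delta k)$, and
\[
 E[w(\sigma_u,\sigma_v)|D,V']=w(m_u^{V'},\sigma_v).
\]
By \eqref{eq:stable}, this is within $O(\eta)$ of $w(m_u,\sigma_v)$ in mean absolute value. Averaging over $\sigma_v$ given $(D,V)$ turns the latter into $w(m_u,m_v^V)$, which is within $O(\eta)$ of $w(m_u,m_v)$. The derivative is therefore
\[
 k\bigl[E\varphi(w(m_u,m_v))+O(\eta)\bigr].
\]
The beliefs $m_u$ and $m_v$ both have law $\nu$, but they depend on the same data. It remains to show that
\begin{equation}\label{eq:factor}
 E\varphi(w(m_u,m_v))=\xi(\nu,\nu)+O(\eta+k^{-1/25}).
\end{equation}

\emph{Step 4: Removing the dependence.} Let $\ell=\lceil k^{1/12}\rceil$, and let $B$ be the empirical distribution of $\ell$ independent draws from $m_v$. Let $B'$ have the same law as $B$ and be independent of everything else. Both take values in a set $\mathcal K\subset\Delta$ with at most $k^\ell$ elements. A variance bound shows that, up to $O(\ell^{-1/2})=O(\eta)$, the left side of \eqref{eq:factor} is $E\varphi(w(m_u,B))$, and $\xi(\nu,\nu)$ is $E\varphi(w(m_u,B'))$.

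For each $b\in\mathcal K$, introduce a new observation $\Pi^b$. It consists of a Poisson count with mean $\delta w(\sigma_u,b)$ at every symbol $u$, drawn independently given $\sigma$. Let $L_b$ be the logarithm of the likelihood ratio of $\Pi^b$, given $D$, to its reference law.

Let $B^*$ be either $B$ or $B'$. Given $D$, it is independent of $\sigma$ and of all the $\Pi^b$. Apply Lemma~\ref{lem:poisson}, and then \eqref{eq:stable} with $V$ consisting of $B^*$ and the counts of type $B^*$ at intensity $r\le\delta$. This gives
\begin{equation}\label{eq:secant}
 EL_{B^*}=k\delta\bigl[E\varphi(w(m_u,B^*))+O(\eta)\bigr].
\end{equation}
Since $B$ and $B'$ have the same law,
\[
 |EL_B-EL_{B'}|\le2E\max_{b\in\mathcal K}|L_b-EL_b| .
\]

To bound the maximum, write $L_b=\ln Z(D,\Pi^b)-\ln Z(D)$. Here $Z(\cdot)$ is the likelihood ratio of the Poisson data, averaged over the keys that agree with the pins. Given $\sigma$, the variable $L_b$ is a function of a Poisson process of total mean $O(\alpha k)$. Adding one point changes it by at most $2\ln\kappa$. Its law does not depend on $\sigma$, since the model is invariant under relabeling the symbols.

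If a function $L$ of a Poisson process of total mean $N$ changes by at most $\beta$ when a point is added, then
\[
 \ln Ee^{r(L-EL)}\le N\beta^2r^2\qquad\text{for }|r|\beta\le1 .
\]
This follows from Wu's modified logarithmic Sobolev inequality by the Herbst argument \cite{wu}. Taking $r=\sqrt{\ell\ln k/(\alpha k)}$ and summing exponential moments over $\mathcal K$,
\[
 E\max_{b\in\mathcal K}|L_b-EL_b|=O\bigl(\sqrt{\alpha k\ell\ln k}\bigr).
\]
After division by $k\delta$, this is $O(k^{-1/8}\sqrt{\alpha\ln k})=O(k^{-1/25})$. Together with \eqref{eq:secant}, it proves \eqref{eq:factor}. Since $\xi(\nu,\nu)=\frac12Q(\nu,\nu)$, the first claim follows. \hfill$\Box$

\end{document}
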